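# A short self-contained proof of the sharp $L^4$ Sobolev–Strichartz inequality on $\mathbb R^{1+4}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bez and Jeavons on the sharp $\dot H^{3/4}(\mathbb R^4)\to L^4(\mathbb R^5)$ estimate for the half-wave propagator, including the classification of all complex-valued extremisers. The main simplification is in the classification: a suitable test function turns the equality condition into a first-order linear differential equation. No earlier result on sharp inequalities or functional equations is assumed.

## 1. Introduction

Write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$ and $\|f\|_{\dot H^s}=\|(-\Delta)^{s/2}f\|_{L^2(\mathbb R^4)}$, and let
$$e^{it\sqrt{-\Delta}}f(x)=(2\pi)^{-4}\int_{\mathbb R^4}e^{i(t|\xi|+x\cdot\xi)}\widehat f(\xi)\,d\xi .$$

**Theorem** (Bez–Jeavons [1, Theorem 1.1]). *For every $f\in\dot H^{3/4}(\mathbb R^4)$,*
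$$\|e^{it\sqrt{-\Delta}}f\|_{L^4(\mathbb R^5)}^4\le \frac{4}{15\pi^2}\,\|f\|_{\dot H^{3/4}}^4. \tag{1}$$
*For $f\ne0$, equality holds if and only if*
$$\widehat f(\xi)=\frac{e^{a|\xi|+ib\cdot\xi+c}}{|\xi|},\qquad a,c\in\mathbb C,\quad \operatorname{Re}a<0,\quad b\in\mathbb R^4. \tag{2}$$

### The known proof

The proof in [1] has three parts.

**(A)** It quotes the sharp bilinear estimate of Bez and Rogers [3]. Following Foschi [7], that estimate is proved by Cauchy–Schwarz, delta calculus and Lorentz invariance.

**(B)** It bounds a mean distance on $\mathbb S^3$. Following Foschi [8], this uses spherical harmonics, the Funk–Hecke formula and the Rodrigues formula.

**(C)** It quotes the equality cases of (A), which come from solving
$$F(\xi)F(\eta)=\Phi(|\xi|+|\eta|,\xi+\eta).$$
The solution in [3, §4] has four stages:

1. Locally integrable solutions are continuous [7, Lemma 7.20 and Proposition 7.5].
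2. A nontrivial solution does not vanish at the origin.
3. The equation extends to a Cauchy equation on the solid cone [7, Lemma 7.18].
4. The solutions of that Cauchy equation are exponentials [7, Lemma 7.1].

Bez, Jeavons and Ozawa [2] later generalised the theorem and gave another proof of (A), but they quote (B) and the solution of the functional equation. A simpler treatment of (B) is already available. The inequality in (B) is classical [4], and Negro, Oliveira e Silva and Thiele [10, §2] prove its analogue on $\mathbb S^2$ using the Fourier transform of $|x|$. The simplest existing route that I know is (A) and (C) together with this version of (B).

### What is new

The new ingredient is the proof of Lemma 3, which replaces all of (C). We differentiate the functional equation once, in the sense of distributions, and pair it with a test function in $\eta$. This gives
$$\nabla F=\Big(a\frac{\xi}{|\xi|}+\beta\Big)F,$$
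and none of the four stages above is needed.

The idea comes from kinetic theory. Desvillettes and Villani [6] and Desvillettes [5] integrate out the second variable in a similar way for nonnegative densities, in their work on the Landau equation. Spohn [12] uses distributional derivatives to classify additive collision invariants. Our version never divides by $F$, so it applies directly to a rough complex-valued function that might vanish.

For the inequality we keep the two-step strategy of [1, 3, 7], with elementary proofs of both steps. Part (A) becomes one Jacobian in classical spheroidal coordinates; for a related direct computation see [9, Lemma 4.1]. For (B) we use the known Fourier argument, which goes back to Schoenberg [11].

Sections 2 and 3 contain the entire proof. The references serve only as attribution.

## 2. The inequality

Let $\sigma$ be the uniform probability measure on $\mathbb S^3$, and put $\xi'=\xi/|\xi|$. For $\xi,\eta\in\mathbb R^4\setminus\{0\}$ set
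$$\tau=|\xi|+|\eta|,\qquad \zeta=\xi+\eta,\qquad \rho=\sqrt{\tau^2-|\zeta|^2}=\sqrt{|\xi||\eta|}\;|\xi'-\eta'| .$$
For $(\tau,\zeta)$ in $\Gamma=\{\tau>|\zeta|>0\}$, let $M$ be the linear map of $\mathbb R^4$ that multiplies $\zeta$ by $\tau$ and multiplies vectors orthogonal to $\zeta$ by $\rho$.

**Lemma 1.** *The formulas $\xi=\frac12(\zeta+M\theta)$, $\eta=\frac12(\zeta-M\theta)$ define coordinates $(\tau,\zeta,\theta)\in\Gamma\times\mathbb S^3$ on almost all of $\mathbb R^8$. In these coordinates $|\xi|+|\eta|=\tau$ and*
$$\frac{d\xi\,d\eta}{|\xi||\eta|}=\frac{\pi^2}{2}\,\rho\;d\tau\,d\zeta\,d\sigma(\theta).$$

*Proof.* Since $d\xi\,d\eta=d\xi\,d\zeta$, we may fix $\zeta$ and rotate so that $\zeta=ze_1$ with $z>0$. Then $M=\operatorname{diag}(\tau,\rho,\rho,\rho)$, and expanding the squares gives
$$2|\xi|=\tau+z\theta_1,\qquad 2|\eta|=\tau-z\theta_1 .$$
Thus $\theta\mapsto\xi$ parametrises the ellipsoid $|\xi|+|\zeta-\xi|=\tau$. For $\tau>z$, these ellipsoids partition the complement of the segment $[0,\zeta]$.

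With respect to $d\tau$ and surface measure, the Jacobian of $(\tau,\theta)\mapsto\xi$ is
$$\frac{\det M}{16}\;\theta\cdot M^{-1}(\partial_\tau M)\theta
=\frac{\tau\rho^3}{16}\Big(\frac{\theta_1^2}{\tau}+\frac{\tau(1-\theta_1^2)}{\rho^2}\Big)
=\frac{\rho}{16}(\tau^2-z^2\theta_1^2)=\frac\rho4|\xi||\eta| .$$
Finally, the area of $\mathbb S^3$ is $2\pi^2$. ∎

**Lemma 2.** *Every probability measure $\mu$ on $\mathbb S^3$ satisfies*
$$\iint|p-q|\,d\mu(p)\,d\mu(q)\le\frac{64}{15\pi},$$
*with equality if and only if $\mu=\sigma$.*

*Proof.* For every $p\in\mathbb S^3$,
$$\int|p-q|\,d\sigma(q)=\frac2\pi\int_0^\pi2\sin\frac s2\,\sin^2s\,ds=\frac{64}{15\pi}.$$
By rotation and scaling, there is a constant $\kappa>0$ such that
$$|x|=\kappa\int_{\mathbb R^4}\frac{1-\cos(x\cdot y)}{|y|^5}\,dy\qquad(x\in\mathbb R^4).$$
The measure $\nu=\mu-\sigma$ has total mass zero, so these two formulas and Fubini's theorem give
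$$\iint|p-q|\,d\mu\,d\mu-\frac{64}{15\pi}=\iint|p-q|\,d\nu\,d\nu=-\kappa\int_{\mathbb R^4}\frac{|\widehat\nu(y)|^2}{|y|^5}\,dy .$$
The right side is negative unless $\nu=0$. ∎

**Proof of (1).** Normalise $\|f\|_{\dot H^{3/4}}=1$, and put
$$u=e^{it\sqrt{-\Delta}}f,\qquad F(\xi)=(2\pi)^{-2}|\xi|\widehat f(\xi).$$
Then $|F(\xi)|^2|\xi|^{-1/2}d\xi$ is a probability measure. Let $\mu$ be its image under $\xi\mapsto\xi'$. In the coordinates of Lemma 1, define the average
$$\Phi(\tau,\zeta)=\int_{\mathbb S^3}F(\xi)F(\eta)\,d\sigma(\theta).$$

Suppose first that $\widehat f\in L^1$. By Lemma 1,
$$u(t,x)^2=(2\pi)^{-4}\,\frac{\pi^2}{2}\int_\Gamma e^{i(t\tau+x\cdot\zeta)}\rho\,\Phi\,d\tau\,d\zeta .$$
Apply in turn Plancherel's theorem, Cauchy–Schwarz in $\theta$, Lemma 1 and Lemma 2:
$$
\begin{aligned}
\|u\|_4^4&=\frac{\pi}{32}\int_\Gamma\rho^2|\Phi|^2\,d\tau\,d\zeta\\
&\le\frac{\pi}{32}\int_\Gamma\int_{\mathbb S^3}\rho^2|F(\xi)F(\eta)|^2\,d\sigma(\theta)\,d\tau\,d\zeta\\
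&=\frac1{16\pi}\iint|\xi'-\eta'|\,\frac{|F(\xi)|^2}{|\xi|^{1/2}}\,\frac{|F(\eta)|^2}{|\eta|^{1/2}}\,d\xi\,d\eta\\
&=\frac1{16\pi}\iint|p-q|\,d\mu(p)\,d\mu(q)\;\le\;\frac4{15\pi^2}.
\end{aligned}\tag{3}
$$
This proves (1) on a dense subspace of $\dot H^{3/4}$, and hence on the whole space.

The chain (3) also remains valid for every normalised $f$, since only its first line used $\widehat f\in L^1$. To extend that line, replace $\widehat f$ by the integrable function $e^{-\varepsilon|\xi|}\widehat f$, which replaces $\Phi$ by $e^{-\varepsilon\tau}\Phi$. Then let $\varepsilon\downarrow0$, using (1) on the left and monotone convergence on the right. ∎

## 3. The cases of equality

By (3), a normalised $f$ gives equality in (1) if and only if both of the following hold:

- **(i)** $F(\xi)F(\eta)$ agrees almost everywhere with a function of $(\tau,\zeta)$ alone.
- **(ii)** $\mu=\sigma$.

**Lemma 3.** *Let $F\in L^1_{\rm loc}(\mathbb R^4)$ be complex-valued and not almost everywhere zero. Suppose that, for some Borel function $\Phi$,*
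$$F(\xi)F(\eta)=\Phi(|\xi|+|\eta|,\xi+\eta)\quad\text{for almost every }(\xi,\eta).$$
*Then $F(\xi)=e^{a|\xi|+\beta\cdot\xi+c}$ almost everywhere, for some $a,c\in\mathbb C$ and $\beta\in\mathbb C^4$.*

*Proof.* Let $U=\mathbb R^4\setminus\{0\}$. Derivatives are taken in the sense of distributions on $U$ or $U\times U$.

*Differentiate.* Put $v=\xi'-\eta'$ and $D_j=\partial_{\xi_j}-\partial_{\eta_j}$. Since $D_j\zeta=0$ and $D_j\tau=v_j$, the operator $v_kD_j-v_jD_k$ annihilates every smooth function of $(\tau,\zeta)$.

On each bounded set $B=\{|\xi|+|\eta|<R\}$, the function $F(\xi)F(\eta)$ is an $L^1$ limit of such functions. Indeed, if $m$ is the image of Lebesgue measure on $B$ under $(\tau,\zeta)$, then $\Phi\in L^1(m)$, and $C_c^\infty(\mathbb R^5)$ is dense in $L^1(m)$. So the operator annihilates $F(\xi)F(\eta)$ too:
$$F(\eta)\big[v_k\,\partial_jF(\xi)-v_j\,\partial_kF(\xi)\big]=F(\xi)\big[v_k\,\partial_jF(\eta)-v_j\,\partial_kF(\eta)\big].\tag{4}$$
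Each side is a finite sum of tensor products of a distribution in $\xi$ with a distribution in $\eta$.

*Test in $\eta$.* A nonzero affine function vanishes only on a null subset of $\mathbb S^3$. Hence the five functions $F,\xi_1'F,\dots,\xi_4'F$ are linearly independent. Equivalently, the map
$$\varphi\mapsto\Big(\int F\varphi\,d\eta,\ \int\eta'F\varphi\,d\eta\Big)$$
sends $C_c^\infty(U)$ onto $\mathbb C\times\mathbb C^4$. Fix $j\ne k$ and choose $\varphi$ with image $(0,-e_k)$, so that
$$\int v\,F(\eta)\varphi(\eta)\,d\eta=e_k\qquad\text{for every }\xi\in U.$$
Pair (4) with $\varphi(\eta)$. The left side becomes exactly $\partial_jF(\xi)$. The right side becomes $F(\xi)$ times an affine function of $\xi'_j$ and $\xi'_k$. Thus
$$\partial_jF\in\operatorname{span}\{F,\ \xi_j'F,\ \xi_k'F\}\qquad\text{for every }k\ne j .$$
Comparing two values of $k$ and using linear independence, we find constants $a_j,\beta_j$ with
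$$\partial_jF=(a_j\xi_j'+\beta_j)F .$$

*Integrate.* Substituting this into (4) gives
$$(a_j-a_k)\,v_jv_k\,F(\xi)F(\eta)=0 .$$
Since $v_jv_k\ne0$ almost everywhere, all the $a_j$ have a common value $a$. Therefore $e^{-a|\xi|-\beta\cdot\xi}F$ has zero gradient on the connected set $U$, and so it is a nonzero constant. ∎

**End of the proof of the Theorem.** Let $f$ be a normalised extremiser. Since $\int|F|^2|\xi|^{-1/2}d\xi=1$, the function $F$ is locally integrable. By (i) and Lemma 3, $F=e^{a|\xi|+\beta\cdot\xi+c}$.

Suppose that $\operatorname{Re}\beta\ne0$. Then $|F(\xi)|>|F(-\xi)|$ whenever $\xi\cdot\operatorname{Re}\beta>0$. So $\mu$ gives one hemisphere more mass than the opposite one, contradicting (ii). Hence $\beta=ib$ with $b\in\mathbb R^4$, and finiteness of the norm forces $\operatorname{Re}a<0$. After a change of $c$, this is (2).

Conversely, every $f$ of the form (2) lies in $\dot H^{3/4}$, and we may normalise it. Then $F(\xi)F(\eta)$ is a constant multiple of $e^{a\tau+ib\cdot\zeta}$, which gives (i). Also $|F|$ is radial, which gives (ii). So equality holds, and the constant in (1) is sharp. ∎

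**Remark.** The proof of Lemma 3 uses the dimension only to find two indices $k\ne j$, so it works in $\mathbb R^d$ for every $d\ge3$. It therefore also replaces the corresponding step for the cone in [7] ($d=3$) and in [3] ($d=5$).

## 4. Supplement: the full wave equation

For completeness we record the consequence for the wave equation (compare [1, Corollary 1.2]). The deduction is that of [7] and [3] and is not new.

**Corollary.** *Let $u\ne0$ solve $\partial_t^2u=\Delta u$ on $\mathbb R^{1+4}$, with*
$$E=\|u(0)\|_{\dot H^{3/4}}^2+\|\partial_tu(0)\|_{\dot H^{-1/4}}^2<\infty .$$
*Then $\|u\|_4^4\le E^2/(10\pi^2)$. Equality holds if and only if $u=e^{i\gamma}\operatorname{Re}\big(e^{it\sqrt{-\Delta}}f\big)$ with $\gamma\in\mathbb R$ and $f$ as in (2).*

*Proof.* Write $u=u_1+\overline{u_2}$ with $u_j=e^{it\sqrt{-\Delta}}f_j$. Then $E=2\|f_1\|_{\dot H^{3/4}}^2+2\|f_2\|_{\dot H^{3/4}}^2$.

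The functions $u_1^2$, $\overline{u_2}^{\,2}$ and $u_1\overline{u_2}$ have Fourier supports in $\{\tau\ge|\zeta|\}$, $\{\tau\le-|\zeta|\}$ and $\{|\tau|\le|\zeta|\}$ respectively, so they are orthogonal. With $X_j=\|u_j\|_4^2$,
$$\|u\|_4^4=X_1^2+X_2^2+4\|u_1u_2\|_2^2\le X_1^2+X_2^2+4X_1X_2\le\tfrac32(X_1+X_2)^2\le\frac{E^2}{10\pi^2}.$$
Equality holds exactly when $|u_1|=|u_2|$ and both $f_j$ have the form (2).

For data (2), the modulus of the wave has its unique maximum at $(t,x)=(-\operatorname{Im}a,-b)$. On the line $x=-b$ it equals $Ce^{\operatorname{Re}c}|a+it|^{-3}$, with $C$ an absolute constant. So the modulus determines $a$, $b$ and $\operatorname{Re}c$. For such data, $|u_1|=|u_2|$ is therefore equivalent to $u_2=e^{-2i\gamma}u_1$ for some real $\gamma$, that is, to $u=e^{i\gamma}\operatorname{Re}(2e^{-i\gamma}u_1)$. ∎
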